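\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\cO{{\mathcal{O}}}
\def\FM{{\mathcal{FM}}}
\def\bE{{\mathbf{E}}}
\def\bG{{\mathbf{G}}}
\def\bB{{\mathbf{B}}}
\def\fm{{\mathfrak{m}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{Free multiplicities over finite fields are automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

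\begin{abstract}
A multiplicity $m$ on a central arrangement $\A$ is called {\it free} if the
multiarrangement $(\A,m)$ is free. The set of all free multiplicities has been
determined only for special arrangements. We prove that, for every arrangement of
any dimension over a finite field of characteristic $p$, this set is recognized by a
finite automaton reading the base $p$ digits of $m$, and that the automaton can be
computed. In particular, it is decidable whether $\A$ has a free multiplicity at all.
Conversely, every $p$-automatic set is a projection of an affine section of such a set.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and a vector space $V$ of dimension $\ell\ge1$ over it. Put
$S:=\Sym(V^*)$, and identify the module $\Der_\K(S)$ of derivations with
$V\otimes S$. By an \textit{arrangement} $\A$ we mean a finite set of linear
hyperplanes $H=\ker\alpha_H$ of $V$. To a \textit{multiplicity}
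$m:\A\to\Z_{>0}$ one attaches the graded module
$$
D(\A,m):=\{\theta\in\Der_\K(S)\mid \theta(\alpha_H)\in S\cdot\alpha_H^{m(H)}
\ \text{for all}\ H\in\A\}.
$$
When this module is free, $m$ is called \textit{free}. The polynomial degrees of a
homogeneous basis, in increasing order, are then the \textit{exponents}
$\exp(\A,m)$. Our object of study is
$$
\FM(\A):=\{m\mid m\ \text{is a free multiplicity on}\ \A\}\subset\N^{\A},
$$
where $\N=\{0,1,2,\dots\}$. Following \cite[Definition 5.4]{ATW2}, $\A$ is
\textit{totally free} if every multiplicity is free, and \textit{totally non-free} if
none is. Abe, Terao and Yoshinaga \cite{ATY} proved that $\FM(\A)$ contains all but
finitely many multiplicities only if $\A$ is a product of arrangements of dimension
at most two. We ask what kind of set $\FM(\A)$ is for all the other arrangements.
Over a finite field the answer uses the following notion; see \cite{BHMV}.

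\begin{define}
Let $q\ge2$. For a word $w=a_1\cdots a_k$ in the alphabet $\{0,\dots,q-1\}^n$, put
$[w]:=\sum_j q^{k-j}a_j\in\N^n$. A set $Y\subset\N^n$ is \textit{$q$-automatic} if
some finite automaton accepts exactly the words $w$ with $[w]\in Y$.
\end{define}

The main result places no condition on the dimension or on the combinatorics of $\A$.

\begin{theorem}\label{main}
Let $\A$ be an arrangement over a finite field of characteristic $p$. Then
$\FM(\A)$ is $p$-automatic. An automaton recognizing it can be computed from the
forms $\alpha_H$.
\end{theorem}

Section 2 gives a stronger form, in which the automaton also recognizes the
exponents. No smaller class of sets that is closed under products, affine sections
and projections would do:

\begin{theorem}\label{converse}
A set $Y\subset\N^n$ is $p$-automatic if and only if there are an arrangement $\A$
over a finite field of characteristic $p$ and an affine subspace
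$\Lambda\subset\Q^n\times\Q^{\A}$ such that
$$
Y=\{x\in\N^n\mid (x,m)\in\Lambda\ \text{for some}\ m\in\FM(\A)\}.
$$
One can always take for $\A$ a product of one-dimensional arrangements and braid
arrangements of type $A_3$ over $\F_p$.
\end{theorem}

A set is \textit{semilinear} if it is a finite union of sets
$v_0+\N v_1+\dots+\N v_r$. The set of powers of $p$ is $p$-automatic but not
semilinear. So Theorem \ref{converse} shows that the free multiplicities on $A_3$
over $\F_p$ cannot be described by finitely many linear inequalities and congruences.

Recall that a set which is first-order definable from addition and $p$-automatic
sets is again $p$-automatic, and that its automaton can be computed \cite{BHMV}.
Hence Theorem \ref{main} yields:

\begin{cor}
Fix a prime $p$. There is an algorithm deciding every first-order statement about
$\N$, addition, and the sets $\FM(\A)$ of given arrangements over finite fields of
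characteristic $p$. In particular, one can decide whether $\A$ is totally non-free,
and whether two arrangements with the same index set have the same free multiplicities.
\end{cor}

The numbers of words of each length accepted by an automaton satisfy a linear
recurrence. By the Cobham--Semenov theorem \cite{BHMV}, a set which is automatic for
two distinct primes is semilinear. Thus we also obtain:

\begin{cor}
(1) Let $\A$ be as in Theorem \ref{main}, and let $c_k$ be the number of free
multiplicities with all values less than $p^k$. Then $\sum_k c_kt^k$ is a rational
function.

(2) Suppose that integral linear forms remain nonzero and pairwise non-proportional
modulo two distinct primes. If the two reductions have the same set of free
multiplicities, then this set is semilinear.
\end{cor}

Multiarrangements go back to Ziegler \cite{Z}. Yoshinaga's criteria \cite{Y1,Y2} made
them a principal tool for Terao's conjecture, which was recently disproved over
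$\F_{121}$ by Tsujie \cite{Ts}. Free multiplicities have been found or classified for
particular arrangements, mostly in characteristic zero: see
\cite{T,AY,ANN} for Coxeter arrangements, \cite{A,DFMS} for $A_3$ and its deletion,
and \cite{DW,Di} for further families. DiPasquale \cite{Di} gave a homological test for
a single multiplicity, and showed that total non-freeness is not determined by the
intersection lattice. For $\ell=2$, Abe and Numata \cite{AN} studied how the exponents
depend on $m$, also in positive characteristic. The closest predecessor of
Theorem \ref{main} is the theory of $p$-fractals in two variables of Monsky and
Teixeira \cite{MT}. Proposition \ref{split} below adapts their finiteness idea to
bundles of any rank on the line. The statement of Theorem \ref{main} is modelled on
Derksen's Skolem--Mahler--Lech theorem \cite{De}.

The step from two variables to any number of variables has two parts. We turn the
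identity $LMP_2=GMP_2$ of \cite{ATW1}, on which \cite{ATY} rests, into an inequality
whose equality case is freeness (Proposition \ref{criterion}). A quadratic equation
usually does not define an automatic set. We prove that it does when the quadratic
form is nonnegative on the ambient automatic set (Proposition \ref{zero}).

The results do not settle Terao's conjecture in characteristic zero, and they do not
describe $\FM(\A)$ there. They apply over $\overline{\F}_p$, since each arrangement
over that field is defined over a finite subfield. We do not know whether
Theorem \ref{main} holds over fields transcendental over $\F_p$.

\section{Proof of Theorem~\ref{main}}

We begin with a numerical criterion for freeness, valid over any field.

Let $R=\K[s,t]$ and let $W$ be a vector space of dimension $r$. Take nonzero
functionals $\alpha_1,\dots,\alpha_n\in W^*$ and nonzero, pairwise non-proportional
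linear forms $\beta_1,\dots,\beta_n\in R$. For $m\in\N^n$, define graded modules
$M(m)$ and $C(m)$ by the exact sequence
\begin{equation}\label{two}
0\to M(m)\to W\otimes R\xrightarrow{\ (\alpha_i)\ }\bigoplus_{i=1}^nR/(\beta_i^{m_i})
\to C(m)\to0 .
\end{equation}
A non-maximal homogeneous prime contains at most one $\beta_i$, so $C(m)$ has finite
length. The image of the middle map has no submodule of finite length, so it has
projective dimension at most one. Hence $M(m)\simeq\bigoplus_{j=1}^rR(-e_j)$. We call
$e(m)=(e_1\le\dots\le e_r)\in\N^r$ the \textit{type} of $m$.

The Hilbert series of $C(m)$ is
$\bigl(\sum_j(\tau^{e_j}-1)-\sum_i(\tau^{m_i}-1)\bigr)/(1-\tau)^2$, and it is a
polynomial in $\tau$. Expanding at $\tau=1$ gives $\sum e_j=\sum m_i$ and
\begin{equation}\label{length}
\dim_\K C(m)=\sum_{i<j}m_im_j-\sum_{i<j}e_ie_j .
\end{equation}

Now let $\A$ be an arrangement with $\ell\ge2$. Write $L(\A)_2$ for the set of
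intersections of codimension two, and $\A_X:=\{H\in\A\mid X\subset H\}$. We use
\eqref{two} in two ways.

\medskip
(a) For $X\in L(\A)_2$, take $W=V/X$ and $R=\Sym(W^*)$. Let both the $\alpha_i$ and
the $\beta_i$ be the forms $\alpha_H$ with $H\in\A_X$. Denote the type by
$d^X(m)=(d_1^X,d_2^X)$ and the cokernel by $C^X$. As in \cite{ATW1}, put
$$
LMP_2(\A,m):=\sum_{X\in L(\A)_2}d_1^Xd_2^X .
$$

(b) Call a two-dimensional subspace $\Pi\subset V$ \textit{transversal} if it lies in
no $H\in\A$ and $\Pi\cap X=0$ for all $X\in L(\A)_2$. Take $W=V$ and
$R=\Sym(\Pi^*)$, with functionals $\alpha_H$ and linear forms $\alpha_H|_\Pi$. Denote
the type by $e^\Pi(m)=(e_1,\dots,e_\ell)$ and the cokernel by $C^\Pi$.

\medskip
The next statement contains the identity $LMP_2=GMP_2$ of
\cite[Corollary 4.6]{ATW1}. It is a version for multiarrangements of the splitting
criterion of Elencwajg and Forster \cite{EF}, in the spirit of \cite{Y2}. We give a
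proof that needs neither local freeness nor characteristic zero.

\begin{prop}\label{criterion}
Let $\Pi$ be transversal and $e^\Pi(m)=(e_1,\dots,e_\ell)$. Then
$$
LMP_2(\A,m)\ge\sum_{i<j}e_ie_j .
$$
Equality holds if and only if $m$ is free, and then $\exp(\A,m)=e^\Pi(m)$.
\end{prop}

\noindent\textbf{Proof}.
Define $C$ by the exact sequence
\begin{equation}\label{global}
0\to D(\A,m)\to V\otimes S\to\bigoplus_{H\in\A}S/(\alpha_H^{m(H)})\to C\to0 .
\end{equation}
(This is the module $D_2(\A,m)$ of \cite{Di}.) The direct sum has projective dimension
at most one, so $m$ is free if and only if $\pd C\le2$. The module $C$ vanishes at
every prime containing at most one $\alpha_H$. It is therefore supported on the union
of the $X\in L(\A)_2$. By the Auslander--Buchsbaum formula, $m$ is free if and only if
$C$ is zero or Cohen--Macaulay of dimension $\ell-2$.

At the generic point of $X$, the module $C$ agrees with the extension of scalars of
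$C^X$, so its length there is $\dim_\K C^X$. Thus the multiplicity of $C$ in dimension
$\ell-2$ is
$$
\mu:=\sum_{X}\dim_\K C^X .
$$
Let $y=(y_1,\dots,y_{\ell-2})$ be linear forms defining $\Pi$. Then $C/yC=C^\Pi$, which
has finite length.

If $\dim C=\ell-2$, then $y$ is a linear system of parameters of $C$. Serre's
theorem \cite[Section 4.7]{BH} then says that $\dim_\K C/yC\ge\mu$, with equality
exactly when $C$ is Cohen--Macaulay. If $\dim C<\ell-2$, then $\mu=0$, and
$C/yC=0$ only if $C=0$. In both cases $\dim_\K C^\Pi-\mu\ge0$, with equality exactly
when $m$ is free.

Each pair of hyperplanes belongs to exactly one $\A_X$. Hence \eqref{length} gives
$$
\dim_\K C^\Pi-\mu=LMP_2(\A,m)-\sum_{i<j}e_ie_j .
$$
Finally, if $m$ is free, then $y$ is a regular sequence on each nonzero term of
\eqref{global}. So \eqref{global} stays exact modulo $y$, where it becomes the
sequence \eqref{two} of (b). This identifies the exponents.
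\owari

From now on we use the following form of the Myhill--Nerode theorem. For
$Y\subset\N^n$ and a word $u$, the \textit{residual} of $Y$ at $u$ is
$\{w\mid[uw]\in Y\}$. The set $Y$ is $q$-automatic if and only if it has finitely many
residuals, and these are the states of its minimal automaton. Suppose that membership
in $Y$ is decidable and that a bound $B$ for the number of residuals is known. Then
this automaton can be computed, because each state is reached, and any two states are
distinguished, by a word of length less than $B$.

\begin{prop}\label{split}
Let $\K=\F_q$. For any data $W,\alpha_i,\beta_i$ as in \eqref{two}, the set
$$
\{(m,e(m))\mid m\in\N^n\}\subset\N^{n+r}
$$
is $q$-automatic, and its automaton can be computed.
\end{prop}

\noindent\textbf{Proof}.
Let $x_i\in\mathbb{P}^1$ be the zero of $\beta_i$, with ideal sheaf $\fm_i$. A
\textit{marked bundle} $\bE=(E;E_1,\dots,E_n)$ is a vector bundle $E$ on
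$\mathbb{P}^1$ together with subsheaves $E_i$ such that $E/E_i$ is supported at $x_i$
and has length at most one. Define $e(\bE)=(e_1\le e_2\le\cdots)$ by
$E\simeq\bigoplus\cO(-e_j)$. A subbundle $G\subset E$ is marked by the $G\cap E_i$, and
$E/G$ is marked by the images of the $E_i$. This marks every subquotient, compatibly
with passing to further subquotients.

\smallskip
{\it Step 1. Appending a digit.}
Let $F$ be the morphism $(s:t)\mapsto(s^q:t^q)$. It is flat, and it satisfies
$F^*\cO(1)=\cO(q)$ and $F^*\fm_i=\fm_i^q$. For $0\le k\le q$ put
$E_i^{(k)}:=F^*E_i+\fm_i^kF^*E$. For $a\in\{0,\dots,q-1\}^n$, define a marked bundle
$\bE\cdot a=(E';E_1',\dots,E_n')$ by
$$
E':=\bigcap_jE_j^{(a_j)},\qquad E_i':=E'\cap E_i^{(a_i+1)} .
$$
Let $E(m)\subset W\otimes\cO$ be the sheaf of $M(m)$, and let $\bE(m)$ be $E(m)$ marked
by the $E(m+\varepsilon_i)$, where $\varepsilon_i$ is the $i$-th unit vector. Choose a
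basis of $W$ in which $\alpha_i$ is the first coordinate. Near $x_i$ we then have
$E(m)=\fm_i^{m_i}\oplus\cO^{r-1}$ and $E_i^{(k)}=\fm_i^{qm_i+k}\oplus\cO^{r-1}$. Hence
\begin{equation}\label{digit}
\bE(m)\cdot a=\bE(qm+a).
\end{equation}

If $E'\subset E''$ are bundles of equal rank, then $e_j(E'')\le e_j(E')$ for all $j$.
Applying this to $(F^*E)\bigl(-(q-1)\sum x_i\bigr)\subset E'\subset F^*E$, we get
\begin{equation}\label{drift}
0\le e_j(\bE\cdot a)-q\,e_j(\bE)\le n(q-1)\qquad\text{for all }j .
\end{equation}

Let $G\subset E$ be a subbundle. Near $x_i$ there is a basis $v_1,v_2,\dots$ of $E$,
part of which is a basis of $G$, such that $E_i$ is either $E$ or
$\fm_iv_1\oplus\cO v_2\oplus\cdots$. All the sheaves above are diagonal in the basis
$F^*v_1,F^*v_2,\dots$. Therefore the subbundle $E'\cap F^*G$ of $E'$, with its
induced marking, is $\bG\cdot a$, and the marked quotient is $(\bE/\bG)\cdot a$.

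\smallskip
{\it Step 2. Finitely many shapes.}
Call $j$ a \textit{break} of $\bE$ if $e_{j+1}-e_j>n$. A break determines the canonical
subbundle $G=\bigoplus_{i\le j}\cO(-e_i)$. By \eqref{drift}, every entry of
$e((\bE/\bG)\cdot a)$ exceeds every entry of $e(\bG\cdot a)$ by at least
$$
q(n+1)-n(q-1)=n+q .
$$
So the extension of the underlying bundles splits, and $j$ is a break of $\bE\cdot a$
with canonical subbundle $\bG\cdot a$.

The breaks define a filtration of $E$. Call its marked graded pieces the
\textit{blocks} of $\bE$. By induction on the number of breaks, the blocks of
$\bE\cdot a$ are, in order, the blocks of the bundles $\bB\cdot a$, where $\bB$ runs
through the blocks of $\bE$.

The \textit{shape} of $\bE$ is the list of the isomorphism classes of its blocks, each
twisted so that its smallest entry $e_j$ is zero. Since
$(\bB\otimes\cO(k))\cdot a=(\bB\cdot a)\otimes\cO(qk)$, the shape $\sigma$ of $\bE$ and
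the letter $a$ determine both the shape $\sigma\cdot a$ of $\bE\cdot a$ and the vector
$$
\Delta(\sigma,a):=e(\bE\cdot a)-q\,e(\bE).
$$
In rank $r$, a normalized block has all its entries in $[0,(r-1)n]$. Its underlying
bundle has at most $q^{rn}$ markings, because $\K$ is finite. So the number of shapes is
finite and has a computable bound.

\smallskip
{\it Step 3. The automaton.}
After reading a word of value $(m,f)\in\N^n\times\N^r$, record the shape $\sigma$ of
$\bE(m)$ and the vector $\delta=f-e(m)$. By \eqref{digit}, the next letter $(a,b)$
replaces this pair by
$$
(\sigma\cdot a,\ q\delta+b-\Delta(\sigma,a)).
$$
We accept when $\delta=0$. By \eqref{drift}, a negative entry of $\delta$ stays
negative, and an entry greater than $n$ stays greater than $n$. So all pairs with
$\delta\notin[0,n]^r$ can be merged into one rejecting state. The number of states now
has a computable bound, and each $e(m)$ can be found by linear algebra. Hence the
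automaton can be computed.
\owari

The following proposition is the key step. The quantities $c$ in its proof are the
reduced costs familiar from discounted dynamic programming.

\begin{prop}\label{zero}
Let $Y\subset\N^N$ be $q$-automatic. Let $\Phi$ be a quadratic form with integer
coefficients such that $\Phi\ge0$ on $Y$. Then
$$
Y_0:=\{x\in Y\mid\Phi(x)=0\}
$$
is $q$-automatic. Its automaton can be computed from $\Phi$ and an automaton for $Y$.
\end{prop}

\noindent\textbf{Proof}.
Fix a deterministic automaton for $Y$, with $\nu$ states and transitions
$s\mapsto s\cdot a$. Let $\mathcal{W}(s)$ be the set of words accepted from $s$, and call
$s$ \textit{live} if $\mathcal{W}(s)\ne\emptyset$. For a word $w$ of length $k$, put
$\langle w\rangle:=q^{-k}[w]\in[0,1)^N$. Choose an integer $\Gamma$ such that
$$
|\Phi(y)-\Phi(y')|\le\Gamma\,\|y-y'\|_\infty\qquad(y,y'\in[0,1]^N).
$$

We bound the number of nonempty residuals of $Y_0$. Let $u$ be a word leading to a live
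state $s_0$, and put $x=[u]$. We have $[uw]=q^k(x+\langle w\rangle)$, and $\Phi$ is
homogeneous. Therefore
\begin{equation}\label{nonneg}
\Phi(x+\langle w\rangle)\ge0\qquad\text{for all }w\in\mathcal{W}(s_0),
\end{equation}
and the residual $\mathcal{R}$ of $Y_0$ at $u$ consists of the $w$ for which equality
holds. Write
$$
\Phi(x+y)=\Phi(x)+b(y)+\Phi(y).
$$
The linear form $b$ has integer coefficients. They depend on $u$ and need not be bounded.

\smallskip
{\it Step 1. Costs.}
For a live state $s$, put $h(s):=\inf\{b(\langle w\rangle)\mid w\in\mathcal{W}(s)\}$. A
\textit{move} at $s$ is either a letter $a$ such that $s\cdot a$ is live, or, when $s$ is
accepting, the symbol $*$ (stop). Define the \textit{cost} of a move by
$$
c(s,a):=\frac{b(a)+h(s\cdot a)}{q}-h(s),\qquad c(s,*):=-h(s).
$$
Since $\langle aw\rangle=(a+\langle w\rangle)/q$, all costs are nonnegative, and at each
live state some move has cost zero.

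Choose one move of cost zero at each live state, and follow these moves from $s$. In
fewer than $\nu$ steps we reach either a stop, where $h=0$, or a cycle of some length
$k\le\nu$, on which $(q^k-1)h$ is an integer. Hence all values of $h$ and all costs lie
in $\frac1D\Z$, where
$$
D:=q^{\nu+1}\prod_{k=1}^{\nu}(q^k-1)
$$
does not depend on $u$.

Let $w=a_1\cdots a_k\in\mathcal{W}(s_0)$ pass through the states $s_0,\dots,s_k$.
Telescoping gives
\begin{equation}\label{tele}
b(\langle w\rangle)-h(s_0)
=\sum_{j=1}^kq^{1-j}c(s_{j-1},a_j)+q^{-k}c(s_k,*) .
\end{equation}
The same formula holds with any live state in place of $s_0$.

\smallskip
{\it Step 2. Words in $\mathcal{R}$ use only moves of cost at most $\Gamma$.}
Let $w\in\mathcal{R}$, and write $w=w'w''$ with $w'$ of length $j$. For every
$v\in\mathcal{W}(s_j)$ we have $\|\langle w'v\rangle-\langle w\rangle\|_\infty\le q^{-j}$.
So \eqref{nonneg} gives
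$$
0\le\Phi(x+\langle w'v\rangle)-\Phi(x+\langle w\rangle)
\le q^{-j}\bigl(b(\langle v\rangle)-b(\langle w''\rangle)+\Gamma\bigr).
$$
Taking the infimum over $v$, we obtain
\begin{equation}\label{cheap}
0\le b(\langle w''\rangle)-h(s_j)\le\Gamma .
\end{equation}
By \eqref{tele}, the middle term is at least the cost of the first move of $w''$, which
is the stop if $w''$ is empty. Letting $j$ vary proves the claim.

\smallskip
{\it Step 3. Counting residuals.}
Put $\kappa:=\Phi(x)+h(s_0)\in\frac1D\Z$. A word $w\in\mathcal{W}(s_0)$ lies in
$\mathcal{R}$ if and only if
\begin{equation}\label{member}
\kappa+\bigl(b(\langle w\rangle)-h(s_0)\bigr)+\Phi(\langle w\rangle)=0 .
\end{equation}
If $\mathcal{R}\neq\emptyset$, then \eqref{cheap} with $j=0$ shows that
$|\kappa|\le2\Gamma$. By Step 2, \eqref{tele} and \eqref{member}, the set $\mathcal{R}$ is
determined by the following data: the state $s_0$, the number $\kappa$, the list of
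moves of cost at most $\Gamma$, and their costs. All these numbers lie in
$\frac1D\Z\cap[-2\Gamma,2\Gamma]$. So the number of residuals of $Y_0$ is finite and has a
computable bound. Membership in $Y_0$ is decidable, and the proposition follows.
\owari

We can now prove the stronger form of Theorem \ref{main}.

\begin{theorem}\label{strong}
Let $\A$ be an arrangement over a finite field of characteristic $p$. Then
$$
\{(m,\exp(\A,m))\mid m\in\FM(\A)\}\subset\N^{\A}\times\N^\ell
$$
is $p$-automatic, and its automaton can be computed.
\end{theorem}

\noindent\textbf{Proof}.
The case $\ell=1$ is trivial, so let $\ell\ge2$. Transversality is a nonempty open
condition on the Grassmannian. Extending the field changes neither freeness nor
exponents. We may therefore assume that $\K=\F_q$ and that a transversal $\Pi$ exists;
one is found by searching through finite extensions.

Apply Proposition \ref{split} to (a) and (b), and intersect the resulting conditions.
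It follows that
$$
Y:=\bigl\{\bigl(m,\ e^\Pi(m),\ (d^X(m))_{X\in L(\A)_2}\bigr)\ \big|\ m\in\Z_{>0}^{\A}\bigr\}
$$
is $q$-automatic. By Proposition \ref{criterion}, the quadratic form
$$
\Phi:=\sum_{X\in L(\A)_2}d_1^Xd_2^X-\sum_{i<j}e_ie_j
$$
is nonnegative on $Y$. It vanishes exactly at the points with $m$ free, and there
$e^\Pi(m)=\exp(\A,m)$. By Proposition \ref{zero}, its zero set in $Y$ is $q$-automatic.
The set in the theorem is a projection of this zero set, so it is $q$-automatic as
well. Since $q$ is a power of $p$, it is $p$-automatic \cite{BHMV}. Every step is
effective.
\owari

Projecting to $\N^{\A}$ gives Theorem \ref{main}.

\section{Proof of Theorem~\ref{converse}}

For $u,v\in\N$, write $u\perp v$ if adding $u$ and $v$ in base $p$ produces no carry. By
Kummer's theorem, this is equivalent to $\binom{u+v}{u}\not\equiv0\pmod p$. We first
show that freeness detects this relation. Let $\B$ be the braid arrangement of type
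$A_3$ over $\F_p$, written as $xyz(x-y)(x-z)(y-z)=0$.

\begin{lemma}\label{gadget}
Let $u,v\in\N$ with $u+v\ge1$. The multiplicity $m_{u,v}$ on $\B$ with defining
polynomial
$$
z^{p(u+v)}\,x^{pu+1}\,y^{pu+1}\,(x-z)^{pv+1}\,(y-z)^{pv+1}\,(x-y)^2
$$
is free if and only if $u\perp v$.
\end{lemma}

\noindent\textbf{Proof}.
Put $c=p(u+v)$. Let $m'$ be obtained from $m_{u,v}$ by lowering the multiplicity of
$x-y$ to one. The values of $m'$ sum to $3c+5$. By the Saito--Ziegler criterion \cite{Z},
three homogeneous elements of $D(\B,m')$ form a basis if they are independent over $S$
and their degrees sum to $3c+5$. The module $D(\B,m_{u,v})$ is the kernel of
$$
\rho:D(\B,m')\to\F_p[x,z],\qquad
\rho(\theta)=\frac{\theta(x-y)}{x-y}\Big|_{y=x}.
$$
We will see that $D(\B,m')$ is free. Then $m_{u,v}$ is free if and only if the image of
$\rho$ has projective dimension at most one over $S$, that is, is a principal ideal of
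$\F_p[x,z]$.

Write derivations as triples $(\theta(x),\theta(y),\theta(z))$, and suppress the
variable $z$ in polynomials. For $\theta=(f(x),f(y),g)$ we have
$\rho(\theta)=\partial_xf$. Put
$$
G(x):=x^{pu}(x-z)^{pv},\qquad P(x):=x(x-z)G(x),\qquad
\gamma:=(-1)^v\binom{u+v}{u}\in\F_p .
$$
Expanding $z^c=(x^p-(x-z)^p)^{u+v}$ gives
$$
z^c=\gamma G(x)+A(x)+B(x),
$$
where $A$ and $B$ are polynomials in $x^p$ and $z^p$, with $A$ divisible by $x^{pu+p}$ and
$B$ divisible by $(x-z)^{pv+p}$. The derivation $\theta_1:=(P(x),P(y),0)$ lies in
$D(\B,m')$, has degree $c+2$, and satisfies $\rho(\theta_1)=(2x-z)G$.

\smallskip
{\it Case 1.} Suppose $\gamma=0$. Put
$$
\theta_2:=((x-y)P(x),0,0),\qquad\theta_3:=(A(x),A(y),z^c).
$$
They lie in $D(\B,m')$ and have degrees $c+3$ and $c$. The three derivations are
independent, so they form a basis. We have $\rho(\theta_2)=P$ and $\rho(\theta_3)=0$.
Thus the image of $\rho$ is $G\cdot(2x-z,\ x(x-z))$. The two generators in parentheses
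are coprime in every characteristic, so this ideal is not principal.

\smallskip
{\it Case 2.} Suppose $\gamma\ne0$. The polynomial $f(x):=\gamma xG(x)+zA(x)$ is divisible
by $x^{pu+1}$. Also $f-z^{c+1}=\gamma(x-z)G-zB$ is divisible by $(x-z)^{pv+1}$. So the
derivations
$$
\theta_2:=(f(x),f(y),z^{c+1}),\qquad\eta:=(yP(x),xP(y),0)
$$
lie in $D(\B,m')$. Modulo $z$ we have $f(x)\equiv\gamma x^{c+1}$ and $P(x)\equiv x^{c+2}$.
Hence
$$
\theta_3:=(xy\,\theta_2-\gamma\eta)/z
$$
is a polynomial derivation. Since $\theta_3(z)=xyz^c$, it lies in $D(\B,m')$. The
derivations $\theta_1,\theta_2,\theta_3$ are independent and have degrees $c+2$, $c+1$,
$c+2$, so they form a basis.

Now $\rho(\theta_2)=\gamma G$, and $\rho(\eta)=x\partial_xP-P$ is divisible by $G$. As $G$ is
coprime to $z$, it divides $\rho(\theta_3)$. So the image of $\rho$ is the principal
ideal $(G)$.
\owari

It remains to encode the runs of an automaton by the relation $\perp$. This is the
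masking technique of Jones and Matiyasevich \cite{JM}; Starchak \cite{St} used it for
automatic sets.

\medskip
\noindent\textbf{Proof of Theorem \ref{converse}}.
A set of the stated form is definable from addition and $\FM(\A)$. It is therefore
$p$-automatic by Theorem \ref{main}.

Conversely, let $Y$ be recognized by a deterministic automaton with initial state
$s_{\rm in}$. Introduce unknowns $U$, $N$, $\epsilon_s$ and $T_{s,a}$ in $\N$, where $s$
runs through the states and $a$ through the letters. Impose the following conditions.

\medskip
(1) $U\perp jU$ for $1\le j\le p-2$; moreover $U\perp N$ and $U+N=pU+1$.

(2) $\sum_{s,a}T_{s,a}=U$, and in a fixed ordering each term is $\perp$ to the sum of the
preceding terms.

(3) $\sum_s\epsilon_s=1$, and $\epsilon_s=0$ if $s$ is not accepting.

(4) For each state $s$,
$$
\epsilon_s+p\sum_aT_{s,a}=\sum_{(s',a):\ s'\cdot a=s}T_{s',a}+
\begin{cases}N&\text{if }s=s_{\rm in},\\0&\text{otherwise.}\end{cases}
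$$

(5) $x=\sum_{s,a}T_{s,a}\,a$.

\medskip
The first part of (1) says that the digits of $U$ are $0$ or $1$. The second part then
says that every digit $1$ of $U$, except in the units place, has a digit $1$ to its
right. So (1) means that $U=1+p+\dots+p^{k-1}$ and $N=p^k$ for some $k\ge0$.

Condition (2) assigns to each position $i<k$ exactly one pair $(s_i,a_i)$, namely the
one for which $T_{s,a}$ has the digit $1$ in that position. No carries occur on either
side of (4). Read digit by digit, (3) and (4) say that $s_{k-1}=s_{\rm in}$, that
$s_i\cdot a_i=s_{i-1}$ for $0<i<k$, and that $s_0\cdot a_0$ is accepting. For $k=0$ they
say that $s_{\rm in}$ is accepting. Finally, (5) says that $x=[a_{k-1}\cdots a_0]$. Hence
(1)--(5) have a solution if and only if $x\in Y$.

The system consists of affine linear equations and of relations $u\perp v$ between
linear expressions in the unknowns. Take one one-dimensional factor for each unknown
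$w$, with multiplicity $w+1$. Take one factor $\B$ for each relation $u\perp v$, with
multiplicity $m_{pu+1,\,pv}$. By Lemma \ref{gadget}, this multiplicity is free if and
only if $(pu+1)\perp pv$, that is, $u\perp v$.

Let $\A$ be the product of all these factors. A multiplicity on $\A$ is free if and only
if it is free on each factor \cite[Lemma 1.4]{ATW1}. The prescribed form of the
multiplicities and the linear equations in (1)--(5) define the required affine
subspace $\Lambda$.
\owari

\begin{thebibliography}{DFMS}
\bibitem[A]{A} T. Abe, Free and non-free multiplicity on the deleted $A_3$ arrangement.
{\it Proc. Japan Acad. Ser. A} \textbf{83} (2007), 99--103.

\bibitem[ANN]{ANN} T. Abe, K. Nuida and Y. Numata, Signed-eliminable graphs and free
multiplicities on the braid arrangement. {\it J. London Math. Soc.} \textbf{80} (2009),
121--134.

\bibitem[AN]{AN} T. Abe and Y. Numata, Exponents of $2$-multiarrangements and
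multiplicity lattices. {\it J. Algebraic Combin.} \textbf{35} (2012), 1--17.

\bibitem[ATW1]{ATW1} T. Abe, H. Terao and M. Wakefield, The characteristic polynomial of
a multiarrangement. {\it Adv. Math.} \textbf{215} (2007), 825--838.

\bibitem[ATW2]{ATW2} T. Abe, H. Terao and M. Wakefield, The Euler multiplicity and
addition-deletion theorems for multiarrangements. {\it J. London Math. Soc.}
\textbf{77} (2008), 335--348.

\bibitem[ATY]{ATY} T. Abe, H. Terao and M. Yoshinaga, Totally free arrangements of
hyperplanes. arXiv:0805.2243.

\bibitem[AY]{AY} T. Abe and M. Yoshinaga, Coxeter multiarrangements with quasi-constant
multiplicities. {\it J. Algebra} \textbf{322} (2009), 2839--2847.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay rings}, revised edition.
Cambridge University Press, 1998.

\bibitem[BHMV]{BHMV} V. Bruy\`ere, G. Hansel, C. Michaux and R. Villemaire, Logic and
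$p$-recognizable sets of integers. {\it Bull. Belg. Math. Soc.} \textbf{1} (1994),
191--238.

\bibitem[De]{De} H. Derksen, A Skolem--Mahler--Lech theorem in positive characteristic
and finite automata. {\it Invent. Math.} \textbf{168} (2007), 175--224.

\bibitem[Di]{Di} M. DiPasquale, A homological characterization for freeness of
multi-arrangements. arXiv:1806.05295.

\bibitem[DFMS]{DFMS} M. DiPasquale, C. A. Francisco, J. Mermin and J. Schweig, Free and
non-free multiplicities on the $A_3$ arrangement. arXiv:1609.00337.

\bibitem[DW]{DW} M. DiPasquale and M. Wakefield, Free multiplicities on the moduli of
$X_3$. {\it J. Pure Appl. Algebra} \textbf{222} (2018).

\bibitem[EF]{EF} G. Elencwajg and O. Forster, Bounding cohomology groups of vector
bundles on $\mathbb{P}_n$. {\it Math. Ann.} \textbf{246} (1980), 251--270.

\bibitem[JM]{JM} J. P. Jones and Y. V. Matiyasevich, Register machine proof of the
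theorem on exponential Diophantine representation of enumerable sets.
{\it J. Symbolic Logic} \textbf{49} (1984), 818--829.

\bibitem[MT]{MT} P. Monsky and P. Teixeira, $p$-Fractals and power series I. Some
2 variable results. {\it J. Algebra} \textbf{280} (2004), 505--536.

\bibitem[St]{St} M. R. Starchak, On the existential arithmetics with addition and
bitwise minimum. In {\it Foundations of Software Science and Computation Structures},
Springer, 2023.

\bibitem[T]{T} H. Terao, Multiderivations of Coxeter arrangements. {\it Invent. Math.}
\textbf{148} (2002), 659--674.

\bibitem[Ts]{Ts} S. Tsujie, A counterexample to Terao's conjecture for free hyperplane
arrangements over $\F_{121}$. arXiv:2611.35004.

\bibitem[Y1]{Y1} M. Yoshinaga, Characterization of a free arrangement and conjecture of
Edelman and Reiner. {\it Invent. Math.} \textbf{157} (2004), 449--454.

\bibitem[Y2]{Y2} M. Yoshinaga, On the freeness of $3$-arrangements.
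{\it Bull. London Math. Soc.} \textbf{37} (2005), 126--134.

\bibitem[Z]{Z} G. M. Ziegler, Multiarrangements of hyperplanes and their freeness. In
{\it Singularities (Iowa City, 1986)}, Contemp. Math. \textbf{90}, Amer. Math. Soc.,
1989, 345--359.
\end{thebibliography}

\end{document}
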